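# A degree barrier for the discrete maximum principle on arbitrary simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Galerkin approximation of a diffusion problem by continuous piecewise polynomials of degree $k$ is considered in $d\ge2$ dimensions. It is proved that there is a number $k_0$, depending only on $d$, such that for $k\ge k_0$ the discrete maximum principle fails on every simplicial mesh of every polyhedral domain and for every piecewise constant diffusion matrix. Nothing is assumed about the size or shape of the elements. If some boundary element has height at most a small multiple of $k$ times its width, the discrete Green's function changes sign. Otherwise, a discrete harmonic function overshoots its boundary values. In both cases the violation does not vanish as $k\to\infty$. An explicit degree threshold is obtained for the Green's function in two dimensions.

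## 1. Introduction

This paper deals with high-order finite element approximations of the Dirichlet problem
$$-\nabla\cdot(A\nabla u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}$$
Here $\Omega\subset\mathbb R^d$ is a bounded polyhedral Lipschitz domain, and $A$ is a bounded, symmetric, uniformly positive definite matrix field. When $f\le0$, the solution attains its maximum on the boundary. An approximation that inherits this property is said to satisfy the discrete maximum principle (DMP).

For linear elements, the DMP can be secured through the mesh. Ciarlet and Raviart [3] obtain it from an angle condition, and Li and Huang [11] treat anisotropic diffusion by measuring the angles in the metric $A^{-1}$; see [1] for a survey. In one dimension the same is true for high degrees. Vejchodský and Šolín [19] prove the DMP under a bound on the relative element length, which they find to be at least $0.9$ for all degrees up to $100$.

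In two dimensions the evidence points the other way, but it is incomplete. Höhn and Mittelmann [7] show that a strengthened form of the DMP fails for quadratic elements, except in special geometries. Computations of Vejchodský [17] indicate that the discrete Green's function changes sign for degrees three and higher on uniform triangulations of triangles. Payette et al. [14] observe numerically that violations persist under $p$-refinement. The positive results concern weaker properties. These include inverse positivity of nodal stiffness matrices of degree two or three on structured meshes [4, 10, 12], and the maximum principle up to a constant factor [9, 15]. To our knowledge, it has remained open whether suitably designed meshes, possibly graded or highly anisotropic, can give the DMP for arbitrarily high degree when $d\ge2$.

We answer this question in the negative. There is a degree $k_0(d)$ from which on no simplicial mesh of any domain gives the DMP (Theorem 4.1). The main difficulty is the absence of any shape assumption, since degenerate elements can change the behavior of the method completely. We work on a single boundary element and use two arguments, depending on its shape.

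The first argument eliminates all unknowns except the normal derivative on one boundary facet. We show that the reduced system responds more strongly to a quadrature rule with alternating signs than to the same rule with positive signs. This is impossible for a nonnegative Green's function. The second argument applies to slender elements. There the maximum principle forces two different tangential frequencies to decay in the same way, while the Galerkin equations force them to decay differently.

The number $k_0(d)$ is not explicit, and the lower degrees are not classified here. In two dimensions, however, the first argument gives concrete thresholds. For instance, one equilateral boundary triangle excludes all $k\ge21$ for the Laplacian.

The discretization is described in §2, and its properties are derived in §3. The failure of the DMP is proved in §4. Examples are given in §5 and conclusions in §6.

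## 2. The finite element formulation

Let $d\ge2$ and let $\mathcal T_h$ be a conforming simplicial mesh of $\Omega$. Let $X_h$ be the space of continuous piecewise polynomials of degree at most $k$, and $V_h=X_h\cap H_0^1(\Omega)$. Put $a(u,v)=(A\nabla u,\nabla v)$ and $\|v\|_a=a(v,v)^{1/2}$. Given $f\in L^2(\Omega)$ and $g_h\in X_h|_{\partial\Omega}$, the Galerkin solution $u_h\in X_h$ satisfies
$$u_h=g_h\ \text{ on }\partial\Omega,\qquad a(u_h,v)=(f,v)\quad\forall v\in V_h. \tag{2.1}$$
The DMP is the statement that, for all such data,
$$f\le0\quad\Longrightarrow\quad\max_{\overline\Omega}u_h\le\max_{\partial\Omega}g_h. \tag{2.2}$$

We write $u_h=Eg_h$ when $f=0$, and $u_h=\int_\Omega G_h(\cdot,\mathbf x)f(\mathbf x)\,d\mathbf x$ when $g_h=0$. Note that $E1=1$. By linearity (cf. [18]), the DMP implies both
$$G_h\ge0\qquad\text{and}\qquad\|Eg_h\|_{L^\infty(\Omega)}\le\|g_h\|_{L^\infty(\partial\Omega)}\quad\forall g_h .$$

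Fix a *boundary element* $K$, that is, an element with a facet $F\subset\partial\Omega$. We assume that for some constant symmetric positive definite matrix $A_K$ and some $\delta\ge0$,
$$A_K\le A(\mathbf x)\le(1+\delta)A_K\quad\text{in }K. \tag{2.3}$$
This holds with $\delta=0$ if $A$ is piecewise constant. It holds with arbitrarily small $\delta$ if $A\in C(\overline\Omega)$ and $K$ has small diameter.

Let $\mathbf a_0,\dots,\mathbf a_d$ be the vertices of $K$ and $\lambda_0,\dots,\lambda_d$ the barycentric coordinates, with $\lambda_0=0$ on $F$. Set $|\mathbf v|_K^2=\mathbf v\cdot A_K\mathbf v$ and $\alpha_{ij}=\nabla\lambda_i\cdot A_K\nabla\lambda_j$. Number the vertices so that $\alpha_{11}=\max_{i\ge1}\alpha_{ii}$, and define
$$\Lambda=(\alpha_{11}/\alpha_{00})^{1/2}.$$
This is the height of $K$ over $F$ divided by the smallest of its other heights, in the metric $A_K^{-1}$. Since $\sum_i\nabla\lambda_i=0$, we have $\Lambda\ge1/d$.

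On $K$ we use the coordinates
$$\lambda_0=y,\quad\lambda_i=(1-y)\mu_i\ \ (i\ge1),\qquad\mu_1=\frac{1+\cos\theta}2,\quad\mu_i=\frac{1-\cos\theta}2\,z_i\ \ (i\ge2).$$
Here $\theta\in[0,\pi]$, and $z$ ranges over the simplex $z_i\ge0$, $\sum z_i=1$, which is a point when $d=2$. Let $\sigma$ and $\sigma'$ be the uniform probability measures on $F$ and on this simplex. Then
$$d\mathbf x=d\,|K|(1-y)^{d-1}\,dy\,d\sigma,\qquad d\sigma=\tfrac{d-1}2(1-\mu_1)^{d-2}\sin\theta\,d\theta\,d\sigma'. \tag{2.4}$$

We put $b=\mu_1\cdots\mu_d$ and $\beta=\lambda_1\cdots\lambda_d$. The Chebyshev polynomials are denoted by $T_j$ and $U_{j-1}=T_j'/j$. With $x=2\lambda_1-1$,
$$4\beta\le1-x^2,\qquad\sqrt{1-x^2}\,|T_j'(x)|\le j,\qquad(1-x^2)|T_j''(x)|\le2j^2. \tag{2.5}$$
Unless otherwise stated, $C$ denotes a constant depending only on $d$.

## 3. Properties of the discrete system

We begin with two families of polynomials from which the test functions will be built.

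**Lemma 3.1.** *Let $n\ge1$ and $\gamma\ge0$ be integers, let $P(y)=P_n^{(0,\gamma)}(1-2y)$ be the Jacobi polynomial, and put $\Gamma=n(n+\gamma+1)$. Then $P(0)=1$, $P'(0)=-\Gamma$, $|P|(1-y)^{\gamma/2}\le1$ on $[0,1]$, and*
$$\int_0^1P'^2(1-y)^{\gamma+1}dy=\Gamma,\qquad\int_0^1(1-P)^2(1-y)^\gamma dy=\frac1{\gamma+1}+\frac1{2n+\gamma+1}.$$

*Proof.* The values at $0$ are standard [16, Ch. IV]. So are the facts that, for the weight $(1-y)^\gamma$, the polynomial $P$ is orthogonal to lower degrees and has squared norm $1/(2n+\gamma+1)$. These give the second identity.

For the first identity, integrate by parts. The boundary term is $\Gamma$. The remaining integral vanishes because $((1-y)^{\gamma+1}P')'$ is $(1-y)^\gamma$ times a polynomial of degree less than $n$.

The pointwise bound holds because $(1-y)^{\gamma/2}P$ is a diagonal entry of a unitary representation of $SU(2)$; see [6]. ∎

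**Lemma 3.2.** *Define the Jackson-type kernels*
$$J_N(t)=\Big(\frac{\sin N\psi}{N\sin\psi}\Big)^8,\quad t=N^2\sin^2\psi,\qquad J(t)=\Big(\frac{\sin\sqrt t}{\sqrt t}\Big)^8.$$
*Then $J_N$ is a polynomial of degree $4(N-1)$ with $J_N(0)=1$. For each $j\ge0$, we have $|J_N^{(j)}(t)|\le C_j(1+t)^{-4}$ on $[0,N^2]$, and $J_N^{(j)}\to J^{(j)}$ locally uniformly on $[0,\infty)$.*

*Proof.* The quotient $\sin^2N\psi/\sin^2\psi$ is a polynomial of degree $N-1$ in $\sin^2\psi$, and $0\le J_N\le\min(1,t^{-4})$. Markov's inequality on the interval $[\min(t,N^2/2),N^2]$ gives the bounds for the derivatives. Together with the pointwise convergence $J_N\to J$, these bounds imply the last assertion. ∎

Next we reduce the system to $F$. For $v\in V_h$, set $Dv=\alpha_{00}^{-1}A_K\nabla v\cdot\nabla\lambda_0$ on $K$. Since $v$ vanishes on $F$, we have $Dv=v/\lambda_0$ there, in the sense of a limit.

For a finite signed measure $\ell$ on $F$, write $\ell(\cdot)$ for integration, and define $u_\ell\in V_h$ by $a(u_\ell,v)=\ell(Dv)$ for all $v\in V_h$. Then
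$$\|\ell\|_*:=\|u_\ell\|_a=\max_{0\ne v\in V_h}\frac{\ell(Dv)}{\|v\|_a}. \tag{3.1}$$
In matrix terms, $\|\cdot\|_*^2$ is the quadratic form of the inverse Schur complement obtained by eliminating all unknowns except $Dv|_F$. It depends on the whole mesh, but it can be bounded from both sides using $K$ alone. The upper bound comes from the trace inequality of Warburton and Hesthaven [20], whose short proof we include.

**Lemma 3.3.** *For all $v\in V_h$,*
$$\int_F(Dv)^2d\sigma\le\frac{k(k+d-1)}{d\,|K|\,\alpha_{00}}\,\|v\|_a^2.$$

*Proof.* For fixed $\mu$, expand $Dv$ in the polynomials $P_j^{(0,d-1)}(1-2y)$, $0\le j<k$. They equal $1$ at $y=0$ and have squared norms $1/(2j+d)$. Since $\sum_{j<k}(2j+d)=k(k+d-1)$, the Cauchy–Schwarz inequality gives
$$(Dv)^2\big|_{y=0}\le k(k+d-1)\int_0^1(Dv)^2(1-y)^{d-1}dy.$$
Integrate over $F$, and use (2.4) and $\alpha_{00}(Dv)^2\le|\nabla v|_K^2\le A\nabla v\cdot\nabla v$. ∎

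**Lemma 3.4.** *Suppose that $\ell_0+\ell_1$ and $\ell_0-\ell_1$ are nonnegative measures, that $\|\ell_1\|_*>0$, and that $\|\ell_1\|_*^2\ge R\|\ell_0\|_*^2$ with $R>1$. Let $0\le c<(R-1)/(R+1)$. Then there are bounded sources $f_\pm\ge0$, supported in $K$, whose Galerkin solutions $u_\pm\in V_h$ satisfy*
$$(f_+,u_-)<-c\,\|u_+\|_a\|u_-\|_a. \tag{3.2}$$
*In particular, $G_h$ takes negative values in $K\times K$.*

*Proof.* For $w_\pm=u_{\ell_0}\pm u_{\ell_1}$ we have
$$a(w_+,w_-)=\|\ell_0\|_*^2-\|\ell_1\|_*^2<-c\big(\|\ell_0\|_*^2+\|\ell_1\|_*^2\big)\le-c\,\|w_+\|_a\|w_-\|_a.$$

Consider the closure, in the finite-dimensional dual of $V_h$, of the convex cone of functionals $(f,\cdot)$ with $f\ge0$ bounded and supported in $K$. It contains the point evaluations in $K$. Hence it contains $v\mapsto Dv(\mathbf x)=\lim v/\lambda_0$ for each $\mathbf x\in F$, and therefore also $v\mapsto(\ell_0\pm\ell_1)(Dv)$.

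Thus $w_\pm$ are limits of solutions $u_\pm$ with sources $f_\pm$ as in the statement. Since $(f_+,u_-)=a(u_+,u_-)$, the strict inequality carries over. ∎

The last lemma concerns $E$. On $K$, any $u\in X_h$ is an even trigonometric polynomial in $\theta$, which we write as $u=\sum_{|j|\le k}\hat u_j(z,y)e^{ij\theta}$. Splitting $u$ into homogeneous polynomials in $\lambda_1,\dots,\lambda_d$ shows that, for fixed $z$,
$$\hat u_j(z,\cdot)\in\operatorname{span}\{(1-y)^m:\ |j|\le m\le k\}. \tag{3.3}$$

We also need Newman's inequality [13], [2, §6.1]. If $p(s)$ is a real linear combination of powers $s^{m_i}$ with distinct $m_i\ge0$, then
$$\max_{[0,1]}|sp'(s)|\le11\Big(\sum_im_i\Big)\max_{[0,1]}|p|. \tag{3.4}$$

**Lemma 3.5.** *Suppose that $\|Eg_h\|_\infty\le(1+\delta)\|g_h\|_\infty$ for all $g_h$, where $0<\delta\le1$. For each integer $1\le n<k/2$ there is $u=Eg$ such that $|u|\le4$, $u|_F=\cos n\theta-\cos(k-n)\theta$, and*
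$$|\hat u_j+\hat u_{j-k}|\le4\sqrt{\delta+ky}\qquad(0<j<k), \tag{3.5}$$
$$|\partial_y\hat u_{k-n}|\le88\,k(n+1)\qquad(0\le y\le\tfrac12). \tag{3.6}$$

*Proof.* Let $\zeta$ be the continuous piecewise linear function equal to $1$ at $\mathbf a_1$ and to $-1$ at all other vertices. On $\partial\Omega$ put
$$g=T_n(\zeta)-T_{k-n}(\zeta),\qquad g^*=1-T_k(\zeta),$$
and let $u=Eg$ and $u^*=Eg^*$. Then $|u|\le4$ and $u^*\le2+\delta$. Since $\hat u_{k-n}$ is real, (3.6) follows from (3.3) and (3.4).

By (3.3), $\hat u^*_{\pm k}=-(1-y)^k/2$. Let $\theta_m=2\pi m/k$ for $0\le m<k$. The mean of $u^*$ over the points $\theta_m$ is $\hat u_0^*-(1-y)^k$. Its mean over the points $\theta_m+\pi/k$ is $\hat u_0^*+(1-y)^k$, and this is at most $2+\delta$. Hence
$$\frac1k\sum_mu^*(\theta_m,z,y)\le2+\delta-2(1-y)^k\le\delta+2ky. \tag{3.7}$$

We transfer this bound to $u$ by a Korovkin-type argument [8]. Writing $\zeta=\cos\vartheta$, we find $|g|\le2|\sin(k\vartheta/2)|$, that is, $g^2\le2g^*$. So for $0<\varepsilon\le1$, the two functions $\varepsilon+g^*/(2\varepsilon)\pm g$ take values in $[0,4/\varepsilon]$. Subtract the constant $2/\varepsilon$ and apply the hypothesis. This shows that their extensions are at least $-2\delta/\varepsilon$, so that
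$$|u|\le\varepsilon+\frac{u^*+4\delta}{2\varepsilon}.$$

If $\delta+ky\le1$, take $\varepsilon=\sqrt{\delta+ky}$ and use (3.7) to get
$$\frac1k\sum_m|u(\theta_m,z,y)|\le4\sqrt{\delta+ky}.$$
If $\delta+ky>1$, the same bound follows from $|u|\le4$. Finally, $\hat u_j+\hat u_{j-k}=k^{-1}\sum_mu(\theta_m,z,y)e^{-ij\theta_m}$, which gives (3.5). ∎

## 4. Failure of the discrete maximum principle

**Theorem 4.1.** *For every $d\ge2$ there are $k_0$ and $\delta_0>0$, depending only on $d$, with the following property. Let $\Omega$ and $\mathcal T_h$ be arbitrary, let (2.3) hold with $\delta\le\delta_0$ on at least one boundary element, and let $k\ge k_0$. Then at least one of the following is true.*

1. *There are sources $f_\pm\ge0$ satisfying (3.2) with $c=1/10$.*
2. *There are boundary data with $|g_h|\le1$ and $\max Eg_h>1+\delta_0$.*

*In particular, the DMP (2.2) fails.*

*Proof.* Let $c_1$ be the constant of Theorem 4.2 below. If $\Lambda\le c_1k$, that theorem gives the first alternative. If $\Lambda\ge c_1k$, Theorem 4.5 with $c=c_1$ gives the second, after normalizing $g_h$ and changing its sign if necessary. We take $k_0=k_1$ and $\delta_0=\min(\delta_1,1/10)$. ∎

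### 4.1. The case with a boundary element of moderate height

**Theorem 4.2.** *There is $c_1>0$, depending only on $d$, such that if $\Lambda\le c_1k$ and (2.3) holds with $\delta\le1/10$, then (3.2) holds with $c=1/10$ for some $f_\pm\ge0$.*

*Proof.* Since $\Lambda\ge1/d$, a small $c_1$ forces $k$ to be large. It suffices to verify the hypotheses of Lemma 3.4 with $R=5/4$.

*Step 1: the measures.* Put
$$\rho=\frac b{\sin\theta},\qquad w=\tfrac{d-1}2\,b\,(1-\mu_1)^{d-2},\qquad I=\int_F\rho^2d\sigma>0.$$
The function $\rho$ is continuous on $F$, and $\rho\,d\sigma=w\,d\theta\,d\sigma'$ by (2.4). Let $m=\lceil k/2\rceil+d-1$ and $\theta_j=(2j-1)\pi/(2m)$, and define
$$\ell_0(v)=\frac\pi m\sum_{j=1}^m\int(wv)(\theta_j,z)\,d\sigma',\qquad\ell_1(v)=\frac\pi m\sum_{j=1}^m(-1)^{j-1}\int(wv)(\theta_j,z)\,d\sigma'.$$
Clearly $\ell_0\pm\ell_1\ge0$.

For $v\in V_h$, the product $wDv$ has degree at most $k+2d-3\le2m-1$ in $\cos\theta$. The Gauss–Chebyshev rule is therefore exact, and $\ell_0(Dv)=\int_F\rho\,Dv\,d\sigma$. By Lemma 3.3,
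$$\|\ell_0\|_*^2\le\frac{I\,k(k+d-1)}{d\,|K|\,\alpha_{00}}. \tag{4.1}$$

*Step 2: a test function.* On $F$, let $\chi=b\,U_{m-1}(\cos\theta)=\rho\sin m\theta$. Since $\sin m\theta_j=(-1)^{j-1}$, convergence of Riemann sums and the Riemann–Lebesgue lemma give
$$\ell_1(\chi)\to I,\qquad\|\chi\|_\sigma^2:=\int_F\chi^2d\sigma\to I/2\qquad(k\to\infty). \tag{4.2}$$

With $s=\lambda_1+\dots+\lambda_d=1-y$, extend $\chi$ to
$$H=\beta\,s^{m-1}U_{m-1}(2\lambda_1/s-1).$$
This is a homogeneous polynomial of degree $M=m+d-1$ in $\lambda_1,\dots,\lambda_d$. By (2.5) and homogeneity, $|\partial H/\partial\lambda_i|\le Ck\,s^{M-1}$ in $K$.

Fix $0<\varepsilon<1/100$, and let
$$N=\lfloor\varepsilon k\rfloor,\qquad n=k-M-4N,\qquad\gamma=2M+d-3.$$
Take $P$ and $\Gamma$ from Lemma 3.1. Then $\Gamma/k^2\to(\frac12-4\varepsilon)(\frac32-4\varepsilon)>\frac12$. Set
$$q(y)=\Gamma^{-1}(1-P(y))\,J_N(N^2y),\qquad\varphi=Hq.$$
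The polynomial $\varphi$ has degree at most $k$ and vanishes on $\partial K$, so its extension by zero belongs to $V_h$. Since $q'(0)=1$, we have $D\varphi=\chi$ on $F$.

*Step 3: its energy.* We have
$$|\nabla\varphi|_K\le\sqrt{\alpha_{00}}\,\big(s^M|\chi|\,|q'|+C\Lambda k\,s^{M-1}|q|\big).$$
Lemmas 3.1 and 3.2, including the bound $|1-P|s^{\gamma/2}\le2$, give
$$\Big(\int_0^1q'^2s^{\gamma+2}dy\Big)^{1/2}\le\frac{\sqrt\Gamma+CN}\Gamma,\qquad\Big(\int_0^1q^2s^\gamma dy\Big)^{1/2}\le\frac C{N\Gamma}.$$
By (2.3) and (2.4), for large $k$,
$$\|\varphi\|_a\le\Big(\frac{(1+\delta)\,d\,|K|\,\alpha_{00}}\Gamma\Big)^{1/2}\Big((1+C\varepsilon)\|\chi\|_\sigma+\frac{C\Lambda}{\varepsilon k}\Big).$$

Combining this with (3.1) and (4.1), we obtain
$$\frac{\|\ell_1\|_*^2}{\|\ell_0\|_*^2}\ge\frac{10}{11}\cdot\frac{\Gamma}{k(k+d-1)}\cdot\frac{\ell_1(\chi)^2}{I\,\big((1+C\varepsilon)\|\chi\|_\sigma+C\Lambda/(\varepsilon k)\big)^2}.$$
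By (4.2), the right-hand side tends to
$$\frac{20}{11}\Big(\frac12-4\varepsilon\Big)\Big(\frac32-4\varepsilon\Big)(1+C\varepsilon)^{-2}$$
as $k\to\infty$ and $\Lambda/k\to0$. At $\varepsilon=0$ this equals $15/11>5/4$. It remains to choose first $\varepsilon$ and then $c_1$ small. ∎

In two dimensions the energy can be computed exactly, which leads to an explicit threshold. Define
$$\kappa=\frac{|\nabla\lambda_1-\nabla\lambda_2|_K^2}{\alpha_{00}}=\Big(\frac{2\times\text{length of the median from }\mathbf a_0}{\text{length of }F}\Big)^2,$$
where lengths are measured in the metric $A_K^{-1}$.

**Theorem 4.3.** *Let $d=2$ and $A=A_K$ on $K$. If $k\ge12+3\kappa$, then $G_h$ takes negative values in $K\times K$.*

*Proof.* Let $L_j$ denote the Legendre polynomials. Put $m=\lceil k/2\rceil\ge6$, $X=m(m+1)$, $s=1-y$, and $\xi=(\lambda_1-\lambda_2)/s$, so that $d\sigma=d\xi/2$. Let $\xi_j$ be the zeros of $L_m$, and let $\omega_j=1/((1-\xi_j^2)L_m'(\xi_j)^2)$ be the Gauss weights for $\sigma$. Set
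$$\chi=\frac{L_{m+1}-L_{m-1}}{2m+1}=-\frac{(1-\xi^2)L_m'}X.$$

Let $\ell_0$ have mass $\omega_j$ at $\xi_j$, and let $\ell_1$ have mass $\omega_j\operatorname{sgn}\chi(\xi_j)$ there. Then $\ell_0\pm\ell_1\ge0$. The Gauss rule is exact for degree $k-1$, so Lemma 3.3 gives
$$\|\ell_0\|_*^2\le\frac{k(k+1)}{2|K|\alpha_{00}}. \tag{4.3}$$

*Step 1: a lower bound for $\ell_1(\chi)$.* We use a classical monotonicity argument [16, §7.3]. The function $v=\sqrt{\sin\theta}\,L_m(\cos\theta)$ solves $v''+\Phi v=0$ with $\Phi=(m+\frac12)^2+1/(4\sin^2\theta)$. Since $(v'^2+\Phi v^2)'=\Phi'v^2$, the quantity $v'^2+\Phi v^2$ is smallest at $\theta=\pi/2$. Hence
$$(1-\xi_j^2)^{3/2}L_m'(\xi_j)^2\ge e_m:=L_m'(0)^2+(m^2+m+\tfrac12)L_m(0)^2.$$

Let $B_i=4^{-i}\binom{2i}i$. Then $e_m=(m^2+m+\frac12)B_i^2$ for $m=2i$, and $e_m=m^2B_i^2$ for $m=2i+1$. The sequence $(i+\frac13)B_i^2$ decreases to $1/\pi$. In both cases it follows that $e_m\ge2(m+\frac13)/\pi$.

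The Gauss rule does not overestimate the integral of any even power of $\xi$, and all nonconstant Taylor coefficients of $(1-\xi^2)^{1/4}$ are nonpositive. Therefore
$$\ell_1(\chi)\ge\frac{\sqrt{e_m}}X\sum_j\omega_j(1-\xi_j^2)^{1/4}\ge\frac{\sqrt{e_m}}X\int_F(1-\xi^2)^{1/4}d\sigma\ge0.874\,\frac{\sqrt{e_m}}X. \tag{4.4}$$

*Step 2: the energy.* Use Lemma 3.1 with $n=k-m-1$ and $\gamma=2m+1$, so that $\Gamma=k^2-(m+1)^2$. Let $q=(1-P)/\Gamma$ and $\varphi=s^{m+1}\chi(\xi)q(y)$. Then $\varphi\in V_h$ after extension by zero, and $D\varphi=\chi$ on $F$.

From $\chi'=L_m$ and $(m+1)\chi=\xi L_m-L_{m-1}$, we get
$$\nabla\varphi=s^m\big[qL_m\nabla(\lambda_1-\lambda_2)+(qL_{m-1}+sq'\chi)\nabla\lambda_0\big].$$
The two coefficients in the bracket are orthogonal in $L^2(\sigma)$. Thus
$$\frac{\|\varphi\|_a^2}{2|K|\alpha_{00}}=\int_0^1s^{2m+1}\Big[\frac{\kappa q^2}{2m+1}+\frac{q^2}{2m-1}-\frac{2sqq'}{4m^2-1}+\frac{2s^2q'^2}{(2m+1)(4X-3)}\Big]dy.$$
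After integration by parts, the two middle terms together contribute $-(4m^2-1)^{-1}\int_0^1s^{2m+1}q^2dy\le0$. Lemma 3.1 then yields
$$\frac{\|\varphi\|_a^2}{2|K|\alpha_{00}}\le\frac{2\,\big(\Gamma+\kappa(m+X/k)\big)}{(2m+1)(4X-3)\,\Gamma^2}. \tag{4.5}$$

*Step 3: comparison.* By (3.1) and (4.3)–(4.5),
$$\frac{\|\ell_1\|_*^2}{\|\ell_0\|_*^2}\ge\frac{8(0.874)^2}\pi\Big(1-\frac{m-1}{6X}\Big)\Big(1-\frac3{4X}\Big)\frac{\Gamma^2}{k(k+1)\big(\Gamma+\kappa(m+X/k)\big)}.$$
For $m\ge6$, the product of the first three factors exceeds $1.87$. Since $m\le(k+1)/2$, we have $\Gamma\ge\frac34(k-3)(k+1)$ and $m+X/k\le3(k+1)^2/(4k)$. The ratio is therefore at least
$$\frac{1.4\,(k-3)^2}{k(k-3)+\kappa(k+1)}.$$
For $\kappa\le(k-12)/3$, the numerator exceeds the denominator by at least $(0.2k^2-5.2k+49.8)/3>0$. Now apply Lemma 3.4. ∎

**Remark 4.4.** The proofs of Theorems 4.2 and 4.3 use only two properties of $V_h$. Its functions have degree at most $k$ on $K$, and it contains all polynomials of degree $k$ on $K$ that vanish on $\partial K$. Both theorems therefore hold for $hp$ spaces in which $K$ has degree $k$, whatever the degrees of the other elements.

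### 4.2. The case with a slender boundary element

**Theorem 4.5.** *For every $c>0$ there are $k_1$ and $\delta_1>0$, depending only on $d$ and $c$, with the following property. If $k\ge k_1$, $\Lambda\ge ck$, and (2.3) holds with $\delta\le\delta_1$, then $\|Eg_h\|_\infty>(1+\delta_1)\|g_h\|_\infty$ for some $g_h$.*

*Proof.* Suppose not. Then there is a sequence of domains, meshes and coefficients with $k\to\infty$ and $\Lambda\ge ck$, for which both (2.3) and the hypothesis of Lemma 3.5 hold with $\delta\to0$. We identify the elements $K$ through the coordinates $(\theta,z,y)$, and we pass to subsequences without further mention.

Put $N=\lfloor k/15\rfloor$, $t=N^2y$, and $S=\alpha_{00}N^4+\alpha_{11}k^2$. We may assume that
$$\frac{\alpha_{00}N^4}S\to p_0,\qquad\frac{\alpha_{01}N^2k}S\to p_1,\qquad\frac{\alpha_{11}k^2}S\to p_2.$$
Then $p_0+p_2=1$ and $p_1^2\le p_0p_2$. Also $p_2>0$, because $\Lambda\ge ck$.

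If $p_0>0$, let $\eta=1/3$. If $p_0=0$, let $\eta\in(0,1/3)$ be a small absolute constant, to be fixed in Step 4. Let $u$ be the function of Lemma 3.5 with $n=\lfloor\eta k\rfloor$.

*Step 1: two frequencies have opposite profiles.* By (2.4), $b^2d\sigma=w_1(\theta)\,d\theta\,d\tau(z)$, where $\tau$ is a probability measure and $w_1>0$ on $(0,\pi)$. Extend $w_1$ evenly, and note that $w_1/\sin^2\theta$ is bounded.

Put $\bar u(\theta,t)=\int u(\theta,z,t/N^2)\,d\tau$ for $t\le N^2$, and $\bar u=0$ for $t>N^2$. We may assume that, in the weak-\* topology of $L^\infty((-\pi,\pi)\times(0,\infty))$,
$$\bar u\,e^{-in\theta}\rightharpoonup W,\qquad\bar u\,e^{-i(n-k)\theta}\rightharpoonup\widetilde W.$$
For bounded $t$ we have $\delta+ky\to0$. Apply (3.5) with $j=n+l$ for each fixed $l\in\mathbb Z$. This shows that all Fourier coefficients of $W+\widetilde W$ vanish, so
$$\widetilde W=-W. \tag{4.6}$$
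On $F$, the corresponding weak limits of $\bar u(\theta,0)e^{-in\theta}$ and $\bar u(\theta,0)e^{-i(n-k)\theta}$ are $\frac12$ and $-\frac12$.

*Step 2: the limit of the Galerkin equations.* Let $\mathcal Q$ be the complex span of the functions $(t^iJ)^{(j)}$ with $0\le i,j\le2$. For real $\omega$, put
$$\mathcal L_\omega=p_0\partial_t^2+2ip_1\omega\,\partial_t-p_2\omega^2.$$
We claim that for almost every $\theta$ and all $Q\in\mathcal Q$ with $Q(0)=0$,
$$\int_0^\infty W(\theta,t)\,\mathcal L_\omega Q(t)\,dt+\tfrac12p_0Q'(0)=0,\qquad\omega=\frac{2\xi}{\sin\theta}. \tag{4.7}$$
This is claimed for $\xi=\eta$, and, when $\eta=1/3$, also for $\xi=\eta-1$. In this step, constants may depend on $Q$.

Let $\nu=n$ or $\nu=n-k$ accordingly, so that $\nu/k\to\xi$. Fix $l\in\mathbb Z$, and put $M=\nu+l$ and $T=T_{|M|}$. Obtain $Q_N$ from $Q$ by replacing $J$ with $J_N$ and then subtracting the multiple of $J_N$ that makes $Q_N(0)=0$. By Lemma 3.2, $Q_N$ has degree at most $4N$. Moreover, $Q_N$ and its first two derivatives are bounded by $C(1+t)^{-2}$ on $[0,N^2]$ and converge to those of $Q$. Set
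$$\varphi=\beta^2\,T(2\lambda_1-1)\,Q_N(N^2\lambda_0).$$
Its degree is at most $\frac23k+\frac4{15}k+O(1)\le k$ for large $k$, and it vanishes on $\partial K$. Hence $a(u,\varphi)=0$.

We first replace $A$ by $A_K$. Write $\nabla u=\sum_{i\ne1}(\partial_iu)\nabla\lambda_i$, where $\partial_i$ is the derivative along $\mathbf a_i-\mathbf a_1$. The inequalities of Markov and Bernstein on segments in these directions give
$$|\partial_0u|\le\frac{8k^2}{\lambda_0+\lambda_1},\qquad|\partial_iu|\le\frac{4k}{\sqrt{\lambda_1\lambda_i}}\quad(i\ge2).$$
Thus $\beta|\nabla u|_K\le C\sqrt S$. By (2.5), $|\nabla\varphi|_K\le C\beta\sqrt S(1+t)^{-2}$. Therefore (2.3) implies
$$\Big|\int_KA_K\nabla u\cdot\nabla\varphi\,d\mathbf x\Big|\le\frac{C\delta\,|K|\,S}{N^2}.$$

The gradient of $\varphi$ vanishes on the facets other than $F$. With $\Delta_K=\nabla\cdot A_K\nabla$, Green's formula and (2.4) now give
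$$\int_0^{N^2}\!\!\int_Fu\,\frac{\Delta_K\varphi}S\,(1-y)^{d-1}d\sigma\,dt+\frac{\alpha_{00}N^4}S\,Q_N'(0)\int_Fu\,b^2\cos M\theta\,d\sigma=O(\delta). \tag{4.8}$$

By (2.5), the terms of $\Delta_K\varphi/S$ in which $\beta^2$ is differentiated are bounded by $Ck^{-1}(1+t)^{-2}$. The remaining terms are
$$\frac{\beta^2}S\Big[\alpha_{00}N^4\,TQ_N''+4\alpha_{01}N^2\,T'Q_N'+4\alpha_{11}\,T''Q_N\Big],$$
and they are bounded by $C(1+t)^{-2}$. For fixed $\theta\in(0,\pi)$ and $t$, we have $2\lambda_1-1=\cos\theta+O(k^{-2})$. Consequently,
$$T=\cos M\theta+o(1),\qquad\frac{T'}k=\xi\,\frac{\sin M\theta}{\sin\theta}+o(1),\qquad\frac{T''}{k^2}=-\xi^2\,\frac{\cos M\theta}{\sin^2\theta}+o(1).$$

By dominated convergence, $(1-y)^{d-1}\Delta_K\varphi/S$ differs by $o(1)$ in $L^1(d\sigma\,dt)$ from $b^2$ times the even part, in $\theta$, of $e^{-iM\theta}\mathcal L_\omega Q$. Since $u$ is even in $\theta$, we can write (4.8) as an integral over $(-\pi,\pi)$ and pass to the limit using Step 1. For $\nu=n-k$, both terms change sign. In either case we obtain
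$$\int_{-\pi}^\pi e^{-il\theta}w_1(\theta)\Big[\int_0^\infty W\,\mathcal L_\omega Q\,dt+\tfrac12p_0Q'(0)\Big]d\theta=0.$$
As $l$ is arbitrary, the bracket vanishes almost everywhere. Since $\mathcal Q$ is finite-dimensional, the exceptional set can be chosen independently of $Q$. This proves (4.7).

*Step 3: the case $p_0>0$.* Fix $\theta$ for which (4.7) holds with both
$$\omega=\frac2{3\sin\theta}\qquad\text{and}\qquad\omega'=-\frac4{3\sin\theta}.$$
Choose $Z\in\operatorname{span}\{J,tJ,t^2J\}$ with
$$Z(0)=2ip_1,\qquad Z'(0)=p_2(\omega+\omega'),\qquad Z''(0)=-\frac{2ip_1p_2\,\omega\omega'}{p_0}.$$
Then $Q_1=\mathcal L_{\omega'}Z$ and $Q_2=\mathcal L_\omega Z$ belong to $\mathcal Q$ and vanish at $0$.

The two operators commute, so $\mathcal L_\omega Q_1=\mathcal L_{\omega'}Q_2$. Equation (4.7), applied to $(\omega,Q_1)$ and to $(\omega',Q_2)$, gives $Q_1'(0)=Q_2'(0)$. On the other hand, direct calculation gives
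$$Q_1'(0)-Q_2'(0)=(\omega'-\omega)\Big(\frac{4p_1^2p_2\,\omega\omega'}{p_0}-p_2^2(\omega+\omega')^2\Big).$$
This is nonzero, because $\omega\omega'<0$, $\omega+\omega'\ne0$, and $p_2>0$. We have reached a contradiction.

*Step 4: the case $p_0=0$.* Now $p_1=0$ and $p_2=1$. Let $\overline W(t)$ be the mean of $W(\theta,t)$ over $\theta$. Taking $Q=tJ$ in (4.7) gives
$$\int_0^\infty\overline W(t)\,tJ(t)\,dt=0.$$
By (4.6), $\overline W$ is the weak-\* limit of $-\int\hat u_{k-n}(z,t/N^2)\,d\tau$. This function equals $\frac12$ at $t=0$. By (3.6),
$$|\overline W(t)-\tfrac12|\le88\cdot15^2\,\eta\,t\qquad\text{for almost every }t.$$
Since $J\ge0$, it follows that
$$\tfrac12\int_0^\infty tJ\,dt\le88\cdot15^2\,\eta\int_0^\infty t^2J\,dt.$$
Both integrals are finite and positive, so this is false for a sufficiently small absolute constant $\eta$. ∎

**Remark 4.6.** For a family of meshes on which $\Lambda$ is bounded, Theorem 4.2 applies as soon as $k$ is large. The DMP then fails already for homogeneous boundary conditions. Nonzero boundary data are needed in Theorem 4.1 only when the boundary elements have $\Lambda>c_1k$.

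## 5. Examples

We evaluate the threshold of Theorem 4.3 for some common triangulations. The bounds below are sufficient for failure, and they are not claimed to be sharp.

**Example 5.1.** Let $A$ be constant on a boundary triangle, and let $\vartheta$ be the angle opposite its boundary edge, measured in the metric $A^{-1}$. The law of cosines gives $\kappa\le\cot^2(\vartheta/2)$ for $\vartheta\le90^\circ$, and $\kappa\le1$ for $\vartheta\ge90^\circ$. A single such triangle makes the discrete Green's function change sign in the following ranges, regardless of the rest of the mesh.

| Opposite angle | Bound for $\kappa$ | $G_h$ changes sign for |
|---|---|---|
| $\vartheta\ge90^\circ$ | $1$ | $k\ge15$ |
| $\vartheta\ge60^\circ$ | $3$ | $k\ge21$ |
| $\vartheta\ge30^\circ$ | $14$ | $k\ge54$ |

**Example 5.2.** Let $\Omega$ be a rectangle with an arbitrary tensor-product grid, and let $A$ be any constant matrix. A corner cell has two boundary edges $\mathbf e_1$ and $\mathbf e_2$. Number them so that $\mathbf e_1$ is at least as long as $\mathbf e_2$ in the metric $A^{-1}$, and consider the triangle with boundary edge $\mathbf e_1$.

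If the cells are cut by both diagonals, twice the median of this triangle is $\pm\mathbf e_2$. Then $\kappa\le1$, and the DMP fails for all $k\ge15$.

If the cells are cut by one diagonal, twice the median is $\pm2\mathbf e_2\pm\mathbf e_1$. Then $\kappa\le9$, and the DMP fails for all $k\ge39$. For diagonal $A$ this improves to $\kappa\le5$ and $k\ge27$.

Neither the grading of the grid nor the strength of the anisotropy affects these thresholds.

## 6. Conclusions

The main result, Theorem 4.1, shows that in two and more dimensions the discrete maximum principle for the Galerkin method is confined to a bounded range of polynomial degrees. The bound depends only on the dimension. It holds for all polyhedral domains, all simplicial meshes, and all diffusion matrices that are nearly constant on one boundary element. This is in contrast with the one-dimensional case, where a mild condition on the mesh suffices. The violation is also bounded below independently of the degree, which is consistent with the computations in [14].

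Two questions are left open. The first is the smallest value of $k_0(d)$. The experiments in [17] suggest failure from degree three on for uniform triangulations, whereas our explicit thresholds are larger and our universal one comes from a compactness argument. The second is whether $G_h$ alone can be nonnegative for large $k$ on meshes all of whose boundary elements have $\Lambda>c_1k$. Results for linear elements [5] also point to the boundary as the place where positivity is lost.
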